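\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Non-convergence at high Reynolds number of arbitrary order finite element schemes in Lamb form for the incompressible 3D Navier-Stokes equations}
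\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vorticity-velocity-pressure scheme on the finite element de Rham complex, and its curl-conforming counterpart, when the viscosity is small or zero.
Both schemes are energy stable and of arbitrary order, and the first one is pointwise divergence-free.
We prove that they can fail to converge to smooth solutions.
For every polynomial degree and almost every periodic perturbation of the uniform tetrahedral mesh, there is an open half-space of smooth initial data in which the failure is almost sure, for a large class of Gaussian measures.
The error then stays bounded away from zero on every time interval, and no weak limit solves the Euler equations.
The cause is that the schemes violate Liouville's theorem.
The failure occurs as soon as the cell Reynolds number exceeds a constant.
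This threshold is sharp: below a smaller constant we prove an error estimate of optimal order, uniform in the viscosity.
\end{abstract}

\noindent\textbf{Key words.} Finite element exterior calculus, Euler equations, incompressible Navier-Stokes, Reynolds robustness, Liouville's theorem, non-convergence.

\smallskip
\noindent\textbf{AMS subject classifications.} 65M12, 65M60, 35Q30, 35Q31, 76M10.

\section{Introduction}
Structure preserving schemes for incompressible fluids are meant above all for flows with little viscosity.
One hopes that exact conservation of mass and energy can replace artificial dissipation.
The first test of this hope is whether such a scheme approximates a \emph{smooth} solution uniformly in the viscosity, and in particular whether it converges for the Euler equations.
We show that the two simplest schemes given by the finite element exterior calculus fail this test in three dimensions, at every polynomial degree.

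Let $\Omega:=\R^3/\Z^3$ and $\nu\ge0$. We consider the equations in Lamb form,
\begin{equation}\label{eq:NS}
\partial_t u+\omega\times u+\nu\curl\omega+\nabla P=0,\qquad \omega=\curl u,\qquad \dive u=0,\qquad u(0)=u_0,
\end{equation}
where $P$ is the Bernoulli pressure.
Let $V^0_h\to V^1_h\to V^2_h\to V^3_h$ be the finite element de Rham complex of degree $r\ge1$.
With time kept continuous, the scheme of Hanot \cite{Hanot} seeks $(\omega_h,u_h,p_h)\in V^1_h\times V^2_h\times V^3_h$ such that, for all $(\tau,v,q)$ in the same space,
\begin{equation}\label{eq:mixed}
\begin{aligned}
\ip{\omega_h}{\tau}-\ip{u_h}{\curl\tau}&=0,\\
\ip{\partial_tu_h+\omega_h\times u_h+\nu\curl\omega_h}{v}-\ip{p_h}{\dive v}&=0,\\
\ip{\dive u_h}{q}&=0.
\end{aligned}
\end{equation}
The velocity is pointwise divergence-free, the scheme is pressure-robust, and the energy is conserved when $\nu=0$.
Closely related schemes appear in \cite{LiuE,PalhaGerritsma}.
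The other natural choice is to seek the velocity in $V^1_h$. It goes back to Girault \cite{Girault} and is the basis of the polyhedral scheme of \cite{DDQ}.
We treat both.

The analysis of \cite{Hanot} concerns a linearized problem at fixed viscosity.
Later work has dealt with the no slip condition for the Stokes problem \cite{HYY} and with nonlinear problems at fixed viscosity \cite{DDQ,DDHP}.
Estimates that are uniform in $\nu$ are known for other methods: divergence-free methods with other discretizations of the convective term \cite{GSS,NataleCotter,SLLL}, and the curl-conforming scheme once a jump penalty is added \cite{BGPZ}.
In two dimensions \eqref{eq:mixed} also controls the enstrophy \cite{PalhaGerritsma}, but this is lost in three dimensions.
In the other direction, linear instabilities have been found for some energy conserving finite difference schemes in Lamb form \cite{Hollingsworth,BPT} and for some entropy stable schemes \cite{GSH}.
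We know of no earlier result that decides whether \eqref{eq:mixed} converges to smooth solutions of the Euler equations.

Let us describe the results.
To a periodic tetrahedral mesh $\T$ and a degree $r$ we attach a vector $\bar\kappa\in\R^3$, which we call the mean defect.
Let $u_0$ be any smooth field plus a smooth Gaussian perturbation, which may be as small as we like, and let $\bar u_0$ be its mean.
We prove in Theorem \ref{th:main} that on the meshes $h\T$, if $\nu=0$ or more generally $\nu=o(h)$, the solution of \eqref{eq:mixed} almost surely satisfies
\begin{equation}\label{eq:intro}
\liminf_{h\to0}\frac1T\int_0^T\Vert u_h-u\Vert_{L^2}\,dt\ \ge\ c\,\bar\kappa\cdot\bar u_0
\end{equation}
for every $T>0$ smaller than the lifespan of the smooth Euler solution $u$.
For the curl-conforming scheme the same holds with $-\bar\kappa$ in place of $\bar\kappa$.
Theorem \ref{th:generic} shows that $\bar\kappa\neq0$ for every $r\ge1$ and almost every periodic position of the vertices of the standard mesh with six tetrahedra per cube.
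The mean flow is not essential: near any nonzero smooth datum the same failure occurs on suitable quasi-uniform meshes (Corollary \ref{cor:local}).
Finally, the failure persists whenever $\nu/h$ stays below a constant times $\bar\kappa\cdot\bar u_0$, while both schemes converge with order $h^r$, uniformly in $\nu$, when the cell Reynolds number $h\Vert u\Vert_{L^\infty}/\nu$ is small (Theorem \ref{th:positive}).

The idea is to look at volumes in the phase space of the scheme, which has dimension of order $h^{-3}$.
The Fourier truncation of the Euler equations preserves these volumes \cite{Lee}, a property usually studied for its role in statistical mechanics \cite{DubinkinaFrank}.
The schemes above do not.
Their divergence is a linear function of the velocity, and near $u$ it is about $\pm h^{-4}\bar\kappa\cdot\bar u_0$.
If the sign is positive, volumes near $u$ grow like $\exp(ct/h^4)$.
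But the energy confines the flow to a ball, so only an extremely small set of data can stay near $u$.
The principle that volumes cannot expand for long in a bounded phase space is the one behind Ruelle's positivity of entropy production \cite{Ruelle}.
Here we use it on a fixed time interval as the dimension tends to infinity.

Section \ref{sec:setting} fixes the setting, and Section \ref{sec:volume} proves the lower bound on the error for general meshes.
Section \ref{sec:periodic} shows that the mean defect is generically nonzero. It is the longest part, and one computation is deferred to Appendix \ref{app:triangle}.
The non-convergence results are drawn in Section \ref{sec:nonconv} and the converse estimate is proved in Section \ref{sec:positive}.
Differential forms are only needed in Section \ref{sec:periodic} and in the appendix.

\section{Setting}\label{sec:setting}
\subsection{Function spaces}
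Throughout, $h=1/n$ with $n$ a positive integer, and $(\T_h)$ is a shape regular and quasi-uniform family of tetrahedral meshes of $\Omega$ with elements of size comparable to $h$.
We take $V^k_h:=P_r^-\Lambda^k(\T_h)$, see \cite{AFW}.
Thus $V^1_h$ and $V^2_h$ are the edge and face elements of the first kind. We set
\[
Z_h:=\{v\in V^2_h:\dive v=0\}=\R^3\oplus\curl V^1_h,\qquad X_h:=V^1_h\cap(\nabla V^0_h)^\perp .
\]
Once the pressure is eliminated, each scheme is given by a space $H_h$ and a discrete curl $C_h$. We also attach a sign $\varsigma$ to it.
\begin{itemize}
\item[(D)] $H_h:=Z_h$, $\varsigma:=1$, and $C_hv\in V^1_h$ is defined by $\ip{C_hv}{\tau}=\ip{v}{\curl\tau}$ for all $\tau\in V^1_h$. This is \eqref{eq:mixed}.
\item[(C)] $H_h:=X_h$, $\varsigma:=-1$ and $C_h:=\curl$. This is the curl-conforming scheme.
\end{itemize}
Let $P_h$ be the $L^2$-orthogonal projection on $H_h$. The discrete solution $u_h(t)\in H_h$ satisfies $u_h(0)=P_hu_0$ and
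\begin{equation}\label{eq:scheme}
\ip{\partial_tu_h}{v}+\ip{C_hu_h\times u_h}{v}+\nu\ip{C_hu_h}{C_hv}=0\qquad\forall v\in H_h .
\end{equation}
Taking $v=u_h$ shows that the $L^2$ norm of $u_h$ does not increase, so $u_h$ exists for all $t\ge0$.

\subsection{Initial data}\label{sec:data}
Let $(\psi_j)$ be a real orthonormal basis of the divergence-free fields of $L^2(\Omega)$, made of three constant fields and of fields $c\cos(2\pi k\cdot x)$ and $c\sin(2\pi k\cdot x)$ with $c\perp k$.
Let $k_j\in\Z^3$ be the frequency of $\psi_j$.
Let $\sigma:[0,\infty)\to(0,\infty)$ be a nonincreasing function that decays faster than any power, and assume that
\[
\varrho:=\limsup_{t\to\infty}\frac{-\log\sigma(t)}{t}<\infty .
\]
Given any smooth divergence-free field $u_*$ and independent standard Gaussian variables $\gamma_j$, we set
\begin{equation}\label{eq:data}
u_0:=u_*+G,\qquad G:=\sum_j\sigma(|k_j|)\gamma_j\psi_j,\qquad \bar u_0:=\int_\Omega u_0 .
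\end{equation}
Almost surely $u_0$ is smooth.
The main example is $\sigma(t)=\eps e^{-\sqrt t}$ with any $\eps>0$, for which $\varrho=0$.
The choice $\sigma(t)=\eps e^{-\varrho t}$ gives analytic perturbations.

We write $u$ for the smooth solution of \eqref{eq:NS} with $\nu=0$, and $T^*\in(0,\infty]$ for its lifespan. Its mean and its $L^2$ norm are constant in time.
For $T<T^*$ and $\nu$ small, the solution $u^\nu$ with viscosity $\nu$ is smooth on $[0,T]$, bounded in every Sobolev space uniformly in $\nu$, and converges to $u=u^0$ in $C([0,T];L^2)$ as $\nu\to0$ (see \cite{Constantin,Masmoudi}).

\subsection{Notation}
We write $\Vert\cdot\Vert$ for the $L^2$ norm, $\Vert\cdot\Vert_\infty$ for the $L^\infty$ norm, and $\PP$ for the Leray projection.
Unless stated otherwise, the constant hidden in $\lesssim$ depends only on $r$ and on the shape regularity and quasi-uniformity constants.
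We use the inverse inequalities
\begin{equation}\label{eq:inverse}
\Vert v\Vert_\infty\lesssim h^{-3/2}\Vert v\Vert\quad(v\in V^k_h),\qquad \Vert C_hv\Vert\lesssim h^{-1}\Vert v\Vert\quad(v\in H_h).
\end{equation}
We also use the smoothed projections $\pi_h$ on $V^k_h$ of \cite[Section 5.4]{AFW}, whose construction on the torus needs no extension operator.
They commute with the derivatives, are uniformly bounded in $L^2$, and satisfy $\Vert v-\pi_hv\Vert\lesssim h^s|v|_{H^s}$ for $s=1,\dots,r$.
The next lemma is classical, see \cite{Hiptmair}.

\begin{lemma}\label{lem:leray}
For $v\in X_h$ we have $\Vert v\Vert\lesssim\Vert\PP v\Vert$ and $\Vert v-\PP v\Vert\lesssim h\Vert\curl v\Vert$.
\end{lemma}
\begin{proof}
Write $v-\PP v=\nabla\chi$. Then $v-\pi_h\PP v=\nabla\pi_h\chi$ is orthogonal to $v$ and to $\PP v$.
Hence $\Vert v\Vert\le\Vert\pi_h\PP v\Vert$ and $\Vert v-\PP v\Vert\le\Vert\PP v-\pi_h\PP v\Vert$.
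It remains to note that $\Vert\nabla\PP v\Vert=\Vert\curl v\Vert$.
\end{proof}

\section{Phase space volume}\label{sec:volume}
\subsection{Divergence of the scheme}
Equation \eqref{eq:scheme} is an ordinary differential equation $\dot u_h=F_h(u_h)$ in the Euclidean space $H_h$, whose dimension is $N_h\lesssim h^{-3}$.
Let $(a_i)$ be an orthonormal basis of $V^1_h$. We define the \emph{defect}
\begin{equation}\label{eq:kappa}
\kappa_h:=\sum_ia_i\times\curl a_i .
\end{equation}
This vector field does not depend on the basis.

\begin{lemma}\label{lem:div}
For all $v\in H_h$ we have $\tr DF_h(v)=\varsigma\ip{\kappa_h}{v}-\nu\Lambda_h$, where $\Lambda_h$ is a constant. Moreover $0\le\Lambda_h\lesssim h^{-5}$ and $\Vert\kappa_h\Vert_\infty\lesssim h^{-4}$.
\end{lemma}
\begin{proof}
Let $(e_i)$ be an orthonormal basis of $H_h$. Since $(C_hv\times e_i)\cdot e_i=0$,
\[
\tr DF_h(v)=-\sum_i\ip{C_he_i\times v}{e_i}-\nu\sum_i\Vert C_he_i\Vert^2=\Big\langle\sum_iC_he_i\times e_i,v\Big\rangle-\nu\Lambda_h,
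\]
with $\Lambda_h:=\sum_i\Vert C_he_i\Vert^2\lesssim h^{-5}$.
For (C) we complete $(e_i)$ to a basis of $V^1_h$ with gradients, which do not contribute to \eqref{eq:kappa}. This gives $\sum_iC_he_i\times e_i=-\kappa_h$.
For (D) we use a singular value decomposition of $\curl:V^1_h\to Z_h$, so that $\curl a_i=s_ie_i$ and $C_he_i=s_ia_i$, the remaining basis vectors being in the kernels.
Then $C_he_i\times e_i=a_i\times\curl a_i$.

Finally, $\sum_i|a_i(x)|^2\le3\sup\{|a(x)|^2:a\in V^1_h,\Vert a\Vert=1\}\lesssim h^{-3}$. In the same way $\sum_i|\curl a_i(x)|^2\lesssim h^{-5}$, and the bound on $\kappa_h$ follows.
\end{proof}

\subsection{Lower bound on the error}
We first check that the discrete initial datum is spread over a set which is not too thin.

\begin{lemma}\label{lem:density}
There are $K,c>0$, independent of $h$ and $\sigma$, such that the law of $P_hu_0$ has a density bounded by $(c\,\sigma(K/h))^{-N_h}$ with respect to the Lebesgue measure of $H_h$.
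\end{lemma}
\begin{proof}
Let $v\in H_h$ and $|y|\le h$. The points at distance less than $|y|$ from a face fill a fraction $\lesssim|y|/h$ of each element, so the local inverse inequalities give $\Vert v(\cdot+y)-v\Vert^2\lesssim(|y|/h)\Vert v\Vert^2$.
For $K\ge1$ we average over $|y|\le h/K$ and use Parseval's identity.
We find that the part $v_{\rm hi}$ of $v$ with frequencies $|k|>K/h$ satisfies $\Vert v_{\rm hi}\Vert^2\lesssim K^{-1}\Vert v\Vert^2$.
Moreover $\Vert v\Vert\lesssim\Vert\PP v\Vert$, trivially for (D) and by Lemma \ref{lem:leray} for (C).
So for $K$ large enough
\[
\operatorname{Var}\ip{P_hu_0}{v}=\sum_j\sigma(|k_j|)^2\ip{v}{\psi_j}^2\ge\sigma(K/h)^2\big(\Vert\PP v\Vert^2-\Vert v_{\rm hi}\Vert^2\big)\ge c^2\sigma(K/h)^2\Vert v\Vert^2 .
\]
Since $P_hu_0$ is Gaussian, this bound on its covariance gives the result.
\end{proof}

\begin{theorem}\label{th:lower}
Assume that $h^4\kappa_h$ converges weakly in $L^2(\Omega)$ to $\kappa$.
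Let $(\nu_h)$ be any sequence of nonnegative viscosities and let $u_h$ solve \eqref{eq:scheme} with $\nu=\nu_h$ and the data \eqref{eq:data}.
Then almost surely, for every $T\in(0,T^*)$,
\begin{equation}\label{eq:lower}
\varsigma\int_0^T\ip{\kappa}{u}\,dt\le C_0\left(\liminf_{h\to0}\Big[\int_0^T\Vert u_h-u\Vert\,dt+T\frac{\nu_h}{h}\Big]+\varrho\right).
\end{equation}
The constant $C_0$ depends only on $r$ and on the shape regularity and quasi-uniformity constants.
\end{theorem}
\begin{proof}
Fix $T,R>0$. Let $\Phi$ be the flow of \eqref{eq:scheme} at time $T$, and let $B_R$ be the closed ball of radius $R$ in $H_h$.
The map $\Phi$ is smooth and injective, and it sends $B_R$ into itself.
By Liouville's formula and Lemma \ref{lem:div}, its Jacobian determinant at $u_h(0)$ is $e^{J_h}$, where
\[
J_h:=\varsigma\int_0^T\ip{\kappa_h}{u_h}\,dt-T\nu_h\Lambda_h .
\]
Let $E$ be the set of points of $B_R$ where $J_h\ge Ah^{-4}$.
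Then $e^{Ah^{-4}}|E|\le|\Phi(E)|\le|B_R|\le(2R)^{N_h}$.
By Lemma \ref{lem:density},
\[
\log\operatorname{Prob}\big(\Vert u_0\Vert\le R,\ J_h\ge Ah^{-4}\big)\le N_h\log\frac{2R}{c\,\sigma(K/h)}-Ah^{-4}\le\big(C_1\varrho-A+o(1)\big)h^{-4},
\]
where $C_1:=K\sup_hh^3N_h$.
For $A>C_1\varrho$ these probabilities are summable over $h=1/n$.
We apply the Borel-Cantelli lemma to all rational $T$, $R$ and $A>C_1\varrho$. Almost surely, for every rational $T$,
\begin{equation}\label{eq:limsup}
\limsup_{h\to0}h^4J_h\le C_1\varrho .
\end{equation}
On the other hand, for $T<T^*$, the bounds of Lemma \ref{lem:div} give
\[
h^4J_h\ge\varsigma\int_0^T\ip{h^4\kappa_h}{u}\,dt-C\int_0^T\Vert u_h-u\Vert\,dt-CT\frac{\nu_h}{h},
\]
and the first term converges to the left-hand side of \eqref{eq:lower}.
This proves \eqref{eq:lower} for rational $T$.
The left-hand side is continuous in $T$ and the right-hand side is nondecreasing, so \eqref{eq:lower} holds for all $T<T^*$.
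\end{proof}

\begin{remark}
We never had to linearize around a particular flow or to control $u_h$ in $L^\infty$.
This is because the vector field is quadratic, so that its divergence is affine and can be estimated from the $L^2$ error alone.
\end{remark}

\section{Periodic meshes}\label{sec:periodic}
\subsection{Mean defect}
Let $\T$ be a $\Z^3$-periodic tetrahedral mesh of $\R^3$ and let $\T_h:=h\T$.
A \emph{cell} is a set of tetrahedra of $\T$ with one element in each class modulo translations.
For $\theta\in[0,2\pi]^3$, let $V(\theta)$ be the space of complex fields $a\in P_r^-\Lambda^1(\T)$ such that $a(x+m)=e^{i\theta\cdot m}a(x)$ for all $m\in\Z^3$, with the $L^2$ inner product of a cell.
For $U\in\R^3$ we set
\begin{equation}\label{eq:tau}
\tau_\theta(U):=\operatorname{Re}\sum_a\int_{\rm cell}(\curl a\times U)\cdot\bar a,\qquad \bar\kappa\cdot U:=\frac1{(2\pi)^3}\int_{[0,2\pi]^3}\tau_\theta(U)\,d\theta,
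\end{equation}
where $a$ runs over an orthonormal basis of $V(\theta)$.
The vector $\bar\kappa$ is the \emph{mean defect} of $\T$.
If $\mathsf M_\theta$ and $\mathsf B_\theta$ are the matrices of the inner product and of the form $\int(\curl a\times U)\cdot\bar a'$ in any basis, then $\tau_\theta(U)=\operatorname{Re}\tr(\mathsf M_\theta^{-1}\mathsf B_\theta)$.

\begin{lemma}\label{lem:bloch}
On the meshes $h\T$, the field $h^4\kappa_h$ converges weakly to the constant $\bar\kappa$.
\end{lemma}
\begin{proof}
Let $\theta$ run over $2\pi h\{0,\dots,n-1\}^3$ and let $a$ run over an orthonormal basis of $V(\theta)$.
The fields $a(x/h)$ form an orthonormal basis of the complexification of $V^1_h$.
Hence $\ip{h^4\kappa_h}{U}=h^3\sum_\theta\tau_\theta(U)$.
This is a Riemann sum of a continuous function, so the mean of $h^4\kappa_h$ tends to $\bar\kappa$.
We conclude since $h^4\kappa_h$ is bounded and $h\Z^3$-periodic.
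\end{proof}

By \eqref{eq:kappa}, $\bar\kappa$ transforms as a vector when an orthogonal map is applied to the mesh.
In particular it changes sign when $\T$ is replaced by $-\T$, and it vanishes on centrally symmetric meshes.

Let $\K$ be the Kuhn triangulation, in which each cube of $\Z^3$ is cut into six tetrahedra around its diagonal $(1,1,1)$.
Two distinct vertices are joined when their difference lies in $\pm\{0,1\}^3$.
Fix an integer $M\ge5$.
Let $\X$ be the set of $M\Z^3$-periodic positions of the vertices that can be reached from $\K$ by a continuous periodic motion during which no tetrahedron degenerates.
It is a connected open subset of $\R^{3M^3}$.
Each of its points gives a $\Z^3$-periodic mesh after scaling by $1/M$. This scaling only multiplies $\tau_\theta$ by $M$, and we omit it in this section.

We want to prove that $\bar\kappa$ is not identically zero on $\X$.
It cannot be computed directly for all $r$, because $\mathsf M_\theta^{-1}$ couples all the elements.
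So we collapse a small patch of the mesh. In the limit the leading term of $\bar\kappa$ becomes local.

\subsection{Collapse of a patch}
Consider the vertices
\[
z_1=(0,0,0),\quad z_2=(1,1,0),\quad z_3=(1,1,1),\quad z_4=(0,0,-1),\quad v_+=(1,0,0),\quad v_-=(0,1,0).
\]
The $z_i$ lie in the plane $\Pi=\{x_1=x_2\}$, which we call horizontal. Let $\nn$ be a unit normal to $\Pi$.
The segments $[z_1,z_2]$ and $[v_+,v_-]$ have the same midpoint $o$, and $[v_+,v_-]$ is parallel to $\nn$.
The patch $\Sigma$ is the triangle $z_1z_2z_3$ if $r\ge2$, and the union of the triangles $z_1z_2z_3$ and $z_1z_2z_4$ if $r=1$.
Let $S$ be its set of vertices.
Since $M\ge5$, the union of the tetrahedra that meet $S$ is disjoint from its translates.

No tetrahedron has four vertices in $S$.
Those with three are the cones with apex $v_\pm$ over the triangles of $\Sigma$. We call them \emph{needles}.
Those with exactly two are called \emph{wedges}, and all the others are called \emph{regular}.
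The wedges around a boundary edge $e$ of $\Sigma$ form a complex $D_e$. It is the join of $e$ with a path from $v_+$ to $v_-$ whose inner vertices are:
\[
\begin{array}{lll}
{[z_1,z_3]}: & (1,0,1),\ (0,0,1),\ (0,1,1), &\\
{[z_2,z_3]}: & (2,1,1),\ (2,2,1),\ (1,2,1), &\\
{[z_1,z_2]}: & z_4 & (r\ge2),\\
{[z_1,z_4]}: & (0,-1,-1),\ (-1,-1,-1),\ (-1,0,-1) & (r=1),\\
{[z_2,z_4]}: & (1,0,-1),\ (1,1,-1),\ (0,1,-1) & (r=1).
\end{array}
\]
These inner vertices are all distinct. This has two consequences:
\begin{itemize}
\item[(P1)] Two complexes $D_e$ have no common face, and their common edges are of the form $[z,v_\pm]$ with $z\in S$.
\item[(P2)] A face of a wedge with a single vertex in $S$ is also a face of a regular tetrahedron.
\end{itemize}

From now on we take $o$ as the origin.
We move the points of $S$ slightly inside $\Pi$ to get a patch $\Sigma'$.
For $0<\eps\le1$, let $\T^\eps$ be the mesh in which $\Sigma$ is replaced by $\eps\Sigma'$, and likewise in every period.

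\begin{lemma}\label{lem:valid}
If $\Sigma'$ is close enough to $\Sigma$, then $\T^\eps\in\X$ for all $\eps\in(0,1]$.
The volumes of the regular tetrahedra, of the wedges and of the needles, divided by $1$, $\eps$ and $\eps^2$ respectively, have positive limits as $\eps\to0$.
\end{lemma}
\begin{proof}
The signed volumes divided by these powers are affine in $\eps$ and continuous in $\Sigma'$.
So it is enough to check that they are positive at $\eps=0$ when $\Sigma'=\Sigma$. This is clear for needles.

For a regular tetrahedron with a vertex $z\in S$, we need $o$ to be strictly on the same side of the opposite face as $z$.
The star of $z$ in $\K$ is convex.
The point $o$ is interior to the stars of $z_1$ and $z_2$.
For $z_3$ and $z_4$ it is the center of the facet $z_1v_+z_2v_-$ of the star, and both triangles of this facet contain $z_1$ and $z_2$, so they are not opposite faces of regular tetrahedra.

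For a wedge around $e$ we project along $e$. The link of $e$ becomes a convex polygon and $e$ becomes its center.
We need the image of $o$ to be interior to this polygon. This is the case, since it is either the center or the midpoint between the center and a vertex.
\end{proof}

We denote by $\mathring P_j\Lambda^1(\Sigma')$ and $\mathring P_j^-\Lambda^1(\Sigma')$ the conforming spaces on $\Sigma'$ with zero tangential trace on $\partial\Sigma'$. We set
\[
W_0:=\{0\},\qquad W_m:=\mathring P_{m-1}\Lambda^1(\Sigma')\quad(1\le m\le r),\qquad W_{r+1}:=\mathring P_r^-\Lambda^1(\Sigma').
\]
These spaces are nested. For a space $W$ of horizontal fields on $\Sigma'$ with orthonormal basis $(w_i)$, let
\begin{equation}\label{eq:t}
t(W):=\sum_i\int_{\Sigma'}(\rot w_i)\,(\nn\times U)\cdot w_i,\qquad \rot w:=\nn\cdot\curl w .
\end{equation}

\begin{lemma}\label{lem:collapse}
There are constants $c_1,\dots,c_{r+1}$ depending only on $r$, with $c_{r+1}>0$, such that the mean defect of $\T^\eps$ satisfies
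\[
\lim_{\eps\to0}\eps\,\bar\kappa\cdot U=\sum_{m=1}^{r+1}c_m\,t(W_m).
\]
\end{lemma}
\begin{proof}
All the barycentric coordinates have gradients of size $O(1/\eps)$. Hence $\eps\Vert\curl a\Vert\le C\Vert a\Vert$ on $V(\theta)$, and $\eps\tau_\theta$ is bounded uniformly in $\eps$ and $\theta$.
It is therefore enough to find the limit of $\eps\tau_\theta(U)$ for a fixed $\theta$.

\emph{Step 1: rescaling.}
We write the elements $a$ of $V:=V(\theta)$ as $1$-forms in barycentric coordinates, so that $V$ does not depend on $\eps$.
We split them into components, each of which is given a level.
\begin{itemize}
\item On a regular tetrahedron the whole form has level $0$.
\item On a wedge $[z,z',v,w]$ with $z,z'\in S$, we write $a=\alpha\,d\lambda_{z'}+\beta_v\,d\lambda_v+\beta_w\,d\lambda_w$. The component $\alpha$ has level $-1$, and $(\beta_v,\beta_w)$ has level $1$.
\item On a needle we use the coordinates $(s,y)\in(0,1)\times\Sigma'$ of the point $\eps sy+(1-s)v_\pm$. The \emph{horizontal part} $A_\pm(s,\cdot)$ is the pullback of $a$ to $\Sigma'$ at fixed $s$, and has level $0$. The \emph{axial part} is the value of $a$ on the vector $v_\pm$, and has level $2$.
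\end{itemize}
These components do not depend on $\eps$.
On a wedge, $\eps\nabla\lambda_{z'}$, $\nabla\lambda_v$ and $\nabla\lambda_w$ converge to a basis $g,g_v,g_w$ of $\R^3$.
On a needle, the vector field associated with $a$ is $(\eps s)^{-1}A_\pm$ plus a fixed multiple of $\nn$ times the axial part.
Together with Lemma \ref{lem:valid}, this shows that on each tetrahedron $K$ a component of level $j$ enters the normalized field $|K|^{1/2}a$ with the factor $\eps^{j/2}$.
We regard this normalized field as a polynomial on a reference tetrahedron.

Let $V_j\subset V$ be the subspace where all the components of level less than $j$ vanish.
Choose a basis adapted to $V=V_{-1}\supset V_0\supset V_1\supset V_2\supset V_3=\{0\}$, and multiply its vectors in $V_j\setminus V_{j+1}$ by $\eps^{-j/2}$.
Their normalized fields converge, and only the components of level $j$ survive.
The limits form a basis of a space $E=E_{-1}\oplus E_0\oplus E_1\oplus E_2$, where $E_j$ is made of the components of level $j$ of the elements of $V_j$.
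In particular the Gram matrix has an invertible limit.

The operator $\eps\nabla$ converges to an operator $\nabla_0$.
It is zero on regular tetrahedra, it is the horizontal gradient on needles (in the variable $sy$), and it is $g\partial$ on wedges, where $\partial:=\partial_{\lambda_{z'}}-\partial_{\lambda_z}$.
So $\eps\tau_\theta(U)$ converges to the real part of the trace on $E$ of the form
\[
b_0(f,f'):=\sum_K\frac1{|K|}\int_K\big((\nabla_0\times f)\times U\big)\cdot\bar f',
\]
the trace being taken with respect to the inner product $\sum_K|K|^{-1}\int_Kf\cdot\bar f'$.

\emph{Step 2: splitting of $E$.}
Let $\mathcal A:=\bigoplus_{m=1}^{r+1}s^mW_m$.
We claim that the horizontal parts of the elements of $V_0$ are exactly the pairs $(A_+,A_-)\in\mathcal A\times\mathcal A$ with $A_+(1)=A_-(1)$, and that each pair is attained by a form supported in the needles.

Take $a\in V_0$ and expand it on each needle into homogeneous forms about the apex.
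This gives $A_\pm=\sum_{m=1}^{r+1}s^mw_m$, with $w_m$ in $P_{m-1}\Lambda^1$ for $m\le r$ and $w_{r+1}$ in $P_r^-\Lambda^1$.
Each $w_m$ is tangentially continuous, and its trace on $\partial\Sigma'$ vanishes because $\alpha=0$ on the adjacent wedges. So $w_m\in W_m$.

Conversely, let $w\in W_{r+1}$. On a needle, $s^{r+1}w$ is a combination of the forms $\lambda^\gamma(\lambda_id\lambda_j-\lambda_jd\lambda_i)$ with $|\gamma|=r-1$, so it belongs to $P_r^-\Lambda^1$.
Now let $w\in W_m$ with $m\le r$. If $w\ne0$ then $\Sigma'$ is a triangle and $m\ge3$.
By exactness of the complexes with zero trace, $w=w^-+d\psi$ with $w^-\in\mathring P^-_{m-1}\Lambda^1$ and $\psi$ a polynomial of degree $m$ vanishing on $\partial\Sigma'$.
Then $s^mw^-+d(s^m\psi)$ belongs to $P_{m-1}\Lambda^1$ on the needle.
In both cases we have found a form with horizontal part $s^mw$, with trace $w$ on the base, and with zero trace on the faces over $\partial\Sigma'$.
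The claim follows by taking sums and extending by zero.

As a consequence $E$ is the orthogonal sum of four spaces: a space supported in the regular tetrahedra, the space of the above horizontal parts, the space $E_2$ of axial parts, and the space $E_{-1}\oplus E_1$, supported in the wedges.
The first one contributes nothing to the trace.
An element of $E_2$ is, up to a constant factor on each side of $\Pi$, a field $q\nn$ where $q$ is continuous on each horizontal slice and vanishes on its boundary.
Its contribution is the integral of $\frac12U\cdot\nabla_0|q|^2$, which is zero.

\emph{Step 3: the wedges.}
For a boundary edge $e=[z,z']$, let $\iota$ be the simplicial automorphism of $D_e$ that exchanges $z$ and $z'$.
Define $\mathcal Jf:=f\circ\iota$ on all the wedges simultaneously, component by component.
This is an isometry, and $b_0(\mathcal Jf,\mathcal Jf')=-b_0(f,f')$ because $\iota$ reverses $\partial$.
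So the trace on $E_{-1}\oplus E_1$ is zero, provided that $\mathcal J$ preserves $E_{-1}$ and $E_1$.

Let $a\in V$, and write its traces on the edges $[z,v_\pm]$ as $f^\pm_z(\lambda_{v_\pm})\,d\lambda_{v_\pm}$, with $f_z^\pm$ of degree at most $r-1$. On $D_e$ we set
\[
\tilde a:=-\iota^*a+\sum_\pm\big(f_z^\pm+f_{z'}^\pm\big)(\lambda_{v_\pm})\,d\lambda_{v_\pm}.
\]
This form is conforming on $D_e$, its component of level $-1$ is $\alpha\circ\iota$, and it has the same traces as $a$ on the edges $[z,v_\pm]$ and $[z',v_\pm]$.
By (P1) these forms are the restrictions of a single element of $V$. Hence $\mathcal J$ preserves $E_{-1}$.

By (P2), an element of $V_1$ restricts on $D_e$ to a conforming form with $\alpha=0$ and with zero trace on the faces that have a single vertex in $S$.
Conversely, such a form on $D_e$ has a trace $\lambda_z\lambda_{z'}q\,d\lambda_{v_\pm}$ on the face $[z,z',v_\pm]$, with $q$ of degree at most $r-3$.
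The same expression extends it to the adjacent needle, with no horizontal part and with zero trace on the other faces.
Extending by zero elsewhere gives an element of $V_1$.
So $E_1$ is the direct sum over $e$ of these spaces of forms, and each of them is preserved by $\iota^*$. Hence $\mathcal J$ preserves $E_1$.

\emph{Step 4: the horizontal parts.}
Up to the same constant factor, the inner product and the form $b_0$ are
\[
\sum_\pm\int_0^1\!\!\int_{\Sigma'}A_\pm\cdot\bar A_\pm'\,dy\,ds\qquad\text{and}\qquad\sum_\pm\int_0^1\frac1s\int_{\Sigma'}(\rot A_\pm)\,(\nn\times U)\cdot\bar A_\pm'\,dy\,ds .
\]
We split the pairs into even ones, $A_-=A_+$, and odd ones, $A_-=-A_+$, for which $A_+(1)=0$.
Let $S_m:=\operatorname{span}\{s^m,\dots,s^{r+1}\}\subset L^2(0,1)$ and $S_m^0:=\{q\in S_m:q(1)=0\}$.
Since the $W_m$ are nested, the even and odd spaces are the orthogonal sums over $m$ of $S_m\otimes(W_m\ominus W_{m-1})$ and $S_m^0\otimes(W_m\ominus W_{m-1})$.
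Let $\Theta_m$ be the sum of the traces of the form $\int_0^1s^{-1}qq'\,ds$ on $S_m$ and on $S_m^0$, and let $\Theta_{r+2}:=0$. The trace of $b_0$ is
\[
\sum_{m=1}^{r+1}\Theta_m\big(t(W_m)-t(W_{m-1})\big)=\sum_{m=1}^{r+1}(\Theta_m-\Theta_{m+1})\,t(W_m).
\]
The last coefficient is $c_{r+1}=\Theta_{r+1}=(2r+3)/(2r+2)$.
\end{proof}

\subsection{Generic meshes}
\begin{theorem}\label{th:generic}
Let $r\ge1$ and $M\ge5$. The meshes of $\X$ for which $\bar\kappa\ne0$ form an open dense subset of full Lebesgue measure.
In particular some of them are arbitrarily close to the uniform mesh $\K$.
\end{theorem}
\begin{proof}
In the usual basis, $\mathsf M_\theta$ and $\mathsf B_\theta$ are rational in the vertices and trigonometric polynomials in $\theta$, and $\mathsf M_\theta$ is positive definite on $\X$.
So $\bar\kappa$ is real analytic on the connected set $\X$, and we only need to show that it is not identically zero.
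By Lemmas \ref{lem:valid} and \ref{lem:collapse}, it is enough to find $U$, and $\Sigma'$ arbitrarily close to $\Sigma$, such that $\sum_mc_mt(W_m)\ne0$.

Let $r=1$. Then $W_1=\{0\}$ and $W_2$ is spanned by the Whitney form $\phi$ of the edge $[z_1,z_2]$.
On each triangle $\rot\phi$ is the inverse of the signed area, and the mean of $\phi$ is $(\nabla\lambda_2-\nabla\lambda_1)/3$.
After a similarity, the vertices of $\Sigma'$ are $(0,0)$, $(1,0)$, $(x_3,y_3)$ and $(x_4,y_4)$ with $y_3>0>y_4$, and
\[
\int_{\Sigma'}(\rot\phi)\,\phi=\frac13\Big(0,\ \frac{1-2x_3}{y_3}-\frac{1-2x_4}{y_4}\Big).
\]
This is nonzero for generic $x_3$, so $t(W_2)\ne0$ for a suitable $U$.

Let $r\ge2$. For fixed $U$, the sum $\sum_mc_mt(W_m)$ is analytic on the connected set of triangles of $\Pi$ with a given orientation.
Theorem \ref{th:triangle} gives a family of such triangles along which $t(W_m)\to0$ for $m\le r$, while $t(W_{r+1})$ has a nonzero limit.
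So the sum is not identically zero, and it cannot vanish on a neighbourhood of $\Sigma$.
\end{proof}

\section{Non-convergence}\label{sec:nonconv}
We can now state the main result. By Theorem \ref{th:generic}, it applies for every degree to almost every mesh of $\X$.

\begin{theorem}\label{th:main}
Let $r\ge1$ and let $\T$ be a periodic mesh with $\bar\kappa\ne0$.
Let $u_h$ be the solution of scheme {\rm(D)} or {\rm(C)} on $h\T$, with a given sequence of viscosities $\nu_h\ge0$ and with the data \eqref{eq:data}, where $\varrho=0$. Set
\[
\delta:=\frac{\varsigma\,\bar\kappa\cdot\bar u_0}{2C_0}.
\]
Almost surely, if $\delta>0$ and $\limsup_{h\to0}\nu_h/h\le\delta$, the following holds for every $T\in(0,T^*)$.
\begin{enumerate}
\item[(i)] $\displaystyle\liminf_{h\to0}\frac1T\int_0^T\Vert u_h-u^{\nu_h}\Vert\,dt\ge\delta$.
\item[(ii)] No subsequence of $(u_h)$ converges weakly in $L^2((0,T)\times\Omega)$ to a weak solution of the Euler equations with initial datum $u_0$.
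\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:bloch} and the conservation of the mean of $u$, the left-hand side of \eqref{eq:lower} is $2C_0\delta T$.
Hence $\liminf\int_0^T\Vert u_h-u\Vert\,dt\ge\delta T$.
Since $\nu_h\to0$, we have $u^{\nu_h}\to u$ and (i) follows.

Let $v$ be a weak limit. From $\Vert u_h\Vert\le\Vert u_0\Vert=\Vert u\Vert$ we get $\Vert u_h-u\Vert^2\le2\ip{u-u_h}{u}$. Therefore
\[
2\int_0^T\ip{u-v}{u}\,dt\ge\delta^2T>0,
\]
and $v\ne u$. Moreover $\Vert v(t)\Vert\le\Vert u_0\Vert$ for almost every $t$.
By weak-strong uniqueness \cite{Wiedemann}, a weak solution of the Euler equations with datum $u_0$ that satisfies this bound coincides with the smooth solution. So $v$ is not a weak solution.
\end{proof}

\begin{remark}
Almost surely $\bar\kappa\cdot\bar u_0\ne0$.
So for $\nu=0$ and almost every datum, one of the two schemes fails on $h\T$, and each of them fails on $h\T$ or on $-h\T$.
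Analytic data are affected too. If $\varrho>0$, then \eqref{eq:lower} gives (i) with $\delta-\varrho/T$ in place of $\delta$.
This can be made positive for any given $T<T^*$ by adding a constant to $u_*$, which does not change $T^*$.
\end{remark}

On meshes that are not periodic, the mean flow plays no special role.

\begin{corollary}\label{cor:local}
Let $r\ge1$, let $u_*\ne0$ be smooth and divergence-free, and consider either scheme with $\nu_h=o(h)$ and $\varrho=0$.
There are $\eta>0$ and a shape regular, quasi-uniform family of meshes such that, almost surely on the event $\Vert G\Vert<\eta$,
\[
\liminf_{h\to0}\int_0^T\Vert u_h-u^{\nu_h}\Vert\,dt>0\qquad\text{for every }T\in(0,T^*).
\]
\end{corollary}
\begin{proof}
Choose $\T\in\X$ with $\bar\kappa\ne0$, so close to $\K$ that moving any subset of the vertices of $\K$ to their positions in $\T$ gives a uniformly shape regular mesh. We scale both meshes by $1/M$.
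The images of $\bar\kappa$ under the symmetries of the cube span $\R^3$ and come in opposite pairs.
After applying such a symmetry to both meshes, we can find a cube $Q\subset\Omega$ with $\varsigma\int_Q\bar\kappa\cdot u_*>0$.
Let $\T_h$ be obtained from $h\K$ by moving the vertices that lie in $Q$ to their positions in $h\T$.

Let $(\phi_i)$ be the usual local basis of $V^1_h$, scaled so that the spectrum of its mass matrix $\mathsf M$ lies in a fixed compact interval of $(0,\infty)$.
Then $\kappa_h=\sum_{i,j}(\mathsf M^{-1})_{ij}\,\phi_i\times\curl\phi_j$.
As in \cite{Demko}, replace $\mathsf M^{-1}$ by a polynomial in $\mathsf M$ that approximates it within $\eps$.
This changes $h^4\kappa_h$ by $O(\eps)$ in $L^\infty$, and the value of the new field at $x$ depends only on the mesh within a distance $C_\eps h$ of $x$.
So at every point off $\partial Q$, $h^4\kappa_h$ differs by $o(1)$ from its value on $h\T$ (inside $Q$) or on $h\K$ (outside $Q$).
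The mesh $\K$ is centrally symmetric, so Lemma \ref{lem:bloch} shows that $h^4\kappa_h$ converges weakly to $\bar\kappa\,\mathbf 1_Q$.

For $\eta$ small we have $\varsigma\int_Q\bar\kappa\cdot u_0>0$, and the left-hand side of \eqref{eq:lower} is positive for small $T$.
This proves the result for small $T$, and hence for all $T<T^*$.
\end{proof}

\begin{remark}[Boundary conditions]
Corollary \ref{cor:local} also holds for (D) on the cube $(0,1)^3$ with the conditions $u\cdot n=0$ and $\omega\times n=0$ considered in \cite{Hanot}.
One takes $V^1_h\subset H_0(\curl)$ and $V^2_h\subset H_0(\dive)$, and chooses for $u_*$ and the $\psi_j$ fields that extend by reflection to smooth periodic fields.
Lemma \ref{lem:density} is applied to the reflected fields, and the other proofs are unchanged.
\end{remark}

\begin{remark}[Scope]
Our argument gives no information when the weak limit of $h^4\kappa_h$ is zero.
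This is the case for the exactly uniform mesh $\K$, and we do not know whether the schemes converge there.
We say nothing about helicity preserving variants such as \cite{DualField}.
The results concern the discretization in space. For fixed $h$ any convergent time integrator reproduces $u_h$ as the time step tends to zero, so reducing the time step is no remedy.
We have not estimated the size of $\bar\kappa$ on meshes used in practice.
\end{remark}

\section{Bounded cell Reynolds number}\label{sec:positive}
We finally show that the regime $\nu\lesssim h$ of Theorem \ref{th:main} cannot be enlarged.
For a divergence-free field $e$, the term $\ip{\curl e\times w}{e}$ is bounded by $\Vert\nabla w\Vert_\infty\Vert e\Vert^2$.
The next lemma measures how far the discrete term is from this bound.

\begin{lemma}\label{lem:commutator}
For both schemes, all $e\in H_h$ and all smooth divergence-free $w$,
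\[
|\ip{C_he\times w}{e}|\lesssim h\Vert w\Vert_\infty\Vert C_he\Vert^2+\Vert\nabla w\Vert_\infty\Vert e\Vert^2 .
\]
\end{lemma}
\begin{proof}
Let $\eta:=C_he$. We first find a divergence-free $\tilde e\in H^1$ and a function $\chi$ such that
\begin{equation}\label{eq:companion}
\eta=\curl\tilde e+\nabla\chi,\qquad\Vert e-\tilde e\Vert+\Vert\chi\Vert\lesssim h\Vert\eta\Vert .
\end{equation}
For (C) we take $\tilde e:=\PP e$ and $\chi:=0$, and use Lemma \ref{lem:leray}.

For (D), the field $\eta$ belongs to $X_h$ and has zero mean.
Let $\nabla\chi:=\eta-\PP\eta$, with $\chi$ of zero mean. Let $\tilde e$ be the divergence-free field with $\curl\tilde e=\PP\eta$ and with the same mean as $e$.
If $-\Delta\psi=\chi$, then
\[
\Vert\chi\Vert^2=\ip{\eta}{\nabla\psi}=\ip{\eta}{\nabla\psi-\pi_h\nabla\psi}\lesssim h\Vert\eta\Vert\Vert\chi\Vert .
\]
Next we write $\pi_h\tilde e-e\in Z_h$ as a constant plus $\curl\tau$ with $\tau\in X_h$.
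We have $\Vert\tilde e-\pi_h\tilde e\Vert\lesssim h\Vert\eta\Vert$, hence $\Vert\curl\tau\Vert\lesssim\Vert\tilde e-e\Vert+h\Vert\eta\Vert$.
Moreover $\ip{\tilde e-e}{\curl\tau}=\ip{\PP\eta-\eta}{\tau}=\ip{\eta}{\PP\tau-\tau}$. By Lemma \ref{lem:leray},
\[
\Vert\tilde e-e\Vert^2=\ip{\tilde e-e}{\tilde e-\pi_h\tilde e}+\ip{\eta}{\PP\tau-\tau}\lesssim h\Vert\eta\Vert\big(\Vert\tilde e-e\Vert+h\Vert\eta\Vert\big).
\]
This proves \eqref{eq:companion}.

Integration by parts now gives
\[
\ip{\eta\times w}{e}=\ip{\eta\times w}{e-\tilde e}+\ip{\chi}{w\cdot\curl\tilde e-\tilde e\cdot\curl w}+\ip{(\tilde e\cdot\nabla)w}{\tilde e}.
\]
We conclude with \eqref{eq:companion}, since $\Vert\curl\tilde e\Vert\le\Vert\eta\Vert$ and $\Vert\tilde e\Vert+h\Vert\eta\Vert\lesssim\Vert e\Vert$ by \eqref{eq:inverse}.
\end{proof}

\begin{theorem}\label{th:positive}
Let $r\ge1$ and let $\T$ be any periodic mesh. There is $c_0>0$, depending only on $\T$ and $r$, with the following property.
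If $u^\nu$ is a smooth solution of \eqref{eq:NS} on $[0,T]$ with $0<\nu\le1$, and if
\[
h\sup_{[0,T]}\Vert u^\nu\Vert_\infty\le c_0\,\nu,
\]
then both schemes on $h\T$ satisfy $\sup_{[0,T]}\Vert u_h-u^\nu\Vert\le Ch^r$.
The constant $C$ depends only on $\T$, $r$, $T$ and $\sup_{[0,T]}\Vert u^\nu\Vert_{H^{r+3}}$.
\end{theorem}
\begin{proof}
In this proof hidden constants have the same dependence as $C$, and $\omega:=\curl u^\nu$.
By \eqref{eq:NS}, $\partial_tu^\nu$ and $P$ are bounded in $H^{r+1}$.
Let $I_h$ be the canonical interpolant on $V^2_h$ for (D) and on $V^1_h$ for (C).
We set $R_h:=P_h$ for (D), $R_h:=P_hI_h$ for (C), and $w:=R_hu^\nu$.
For every smooth divergence-free field $v$ we have
\begin{equation}\label{eq:RI}
\Vert R_hv-I_hv\Vert\le\Vert v-I_hv\Vert .
\end{equation}
Indeed $R_hv-I_hv$ is the orthogonal projection of $v-I_hv$ on $Z_h$ for (D), and on $\nabla V^0_h$ for (C).
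The field $C_hw$ is the orthogonal projection of $\omega$ on $V^1_h$ for (D), and the canonical interpolant of $\omega$ in $V^2_h$ for (C). Therefore
\begin{equation}\label{eq:approx}
\Vert u^\nu-w\Vert+\Vert\partial_t(u^\nu-w)\Vert+\Vert\omega-C_hw\Vert\lesssim h^r .
\end{equation}

We also have $\Vert u^\nu-w\Vert_\infty\lesssim h$.
To see this, let $v=\hat v\,e^{2\pi ik\cdot x}$ be a divergence-free Fourier mode.
Translations by $h\Z^3$ multiply $R_hv-I_hv$ by a phase, so this field has the same norm on every cell, and its $L^\infty$ norm is controlled by its $L^2(\Omega)$ norm.
By \eqref{eq:RI}, $\Vert v-R_hv\Vert_\infty\lesssim\Vert v-I_hv\Vert_\infty\lesssim h|k||\hat v|$.
We then sum over $k$, using the $H^3$ bound on $u^\nu$.

Next we test \eqref{eq:NS} with $v\in H_h$.
For (D) the pressure term vanishes and $\ip{\curl\omega}{v}=\ip{\pi_h\omega}{C_hv}+\ip{\curl\omega-\pi_h\curl\omega}{v}$.
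For (C) the pressure term equals $\ip{\nabla P-\pi_h\nabla P}{v}$ and $\ip{\curl\omega}{v}=\ip{\omega}{C_hv}$.
In both cases \eqref{eq:approx} gives
\[
\big|\ip{\partial_tw+C_hw\times w}{v}+\nu\ip{C_hw}{C_hv}\big|\lesssim h^r\big(\Vert v\Vert+\nu\Vert C_hv\Vert\big).
\]
Let $e:=u_h-w$. Since $\ip{C_hu_h\times u_h}{e}=\ip{C_he\times w}{e}+\ip{C_hw\times w}{e}$, we deduce from \eqref{eq:scheme} that
\[
\frac12\frac{d}{dt}\Vert e\Vert^2+\nu\Vert C_he\Vert^2\le|\ip{C_he\times u^\nu}{e}|+\Vert w-u^\nu\Vert_\infty\Vert C_he\Vert\Vert e\Vert+Ch^r\big(\Vert e\Vert+\nu\Vert C_he\Vert\big).
\]
By Lemma \ref{lem:commutator}, the first term on the right is at most $\frac\nu2\Vert C_he\Vert^2+C\Vert e\Vert^2$ if $c_0$ is small enough.
By \eqref{eq:inverse} the second one is at most $C\Vert e\Vert^2$.
Hence $\frac{d}{dt}\Vert e\Vert^2\lesssim\Vert e\Vert^2+h^{2r}$. Since $\Vert e(0)\Vert\lesssim h^r$, Gronwall's lemma ends the proof.
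\end{proof}

\begin{remark}
Take $u_0$ close to a uniform flow in the direction of $\varsigma\bar\kappa$.
Then $\delta$ is close to $|\bar\kappa|\Vert u\Vert_\infty/(2C_0)$ in Theorem \ref{th:main}.
So the same smooth flow is approximated with order $h^r$ when the cell Reynolds number $h\Vert u^\nu\Vert_\infty/\nu$ stays below $c_0$, and is not approximated at all when this number stays above $3C_0/|\bar\kappa|$.
\end{remark}

\appendix
\section{Traces on a thin triangle}\label{app:triangle}
This appendix provides the computation used in Theorem \ref{th:generic} for $r\ge2$.
We use coordinates $(x,y)$ in $\Pi$, positively oriented with respect to $\nn$, and take $U=(0,1)$.
Let $\triangle$ be a triangle with vertices $z_1,z_2,z_3$ and barycentric coordinates $\lambda_i$.
We set $\xi_i:=\partial_x\lambda_i$, $\zeta_i:=\partial_y\lambda_i$ and $b:=\lambda_1\lambda_2\lambda_3$, and we assume that no $\xi_i$ is zero.
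Any such triple $\xi$ with zero sum is obtained for a suitable triangle of either orientation.
We write $P_j$ for the polynomials of degree at most $j$, with $P_j=\{0\}$ for $j<0$.

For a space $W$ of forms $p\,dx+q\,dy$ on $\triangle$, let $t_\eps(W)$ be the value of \eqref{eq:t} after transporting $\triangle$ and $W$ by $(x,y)\mapsto(\eps x,y)$.
It is the trace of the form $\int_\triangle(\partial_yp-\partial_xq)\,p'$ with respect to the inner product $\int_\triangle(pp'+\eps^2qq')$.

Let $Y(W)$ be the space of the first components $p$. For $p\in Y(W)$, let $q(p)$ be the second component of smallest $L^2$ norm, and let $Lp:=\partial_yp-\partial_xq(p)$.
The forms with $p=0$ do not contribute to the trace.
Their orthogonal complement consists of the forms $p\,dx+q(p)\,dy$, whatever $\eps$. Therefore
\begin{equation}\label{eq:t0}
t_0(W):=\lim_{\eps\to0}t_\eps(W)=\tr_{Y(W)}L,
\end{equation}
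where $\tr_YL:=\sum_l\ip{Lp_l}{p_l}$ for an orthonormal basis $(p_l)$ of $Y\subset L^2(\triangle)$.

\begin{theorem}\label{th:triangle}
We have $t_0(\mathring P_j\Lambda^1)=0$ for every $j$. For every $r\ge2$ there is a triangle such that $t_0(\mathring P_r^-\Lambda^1)\ne0$.
\end{theorem}

We split the proof into three lemmas.
Let $Y_j\subset P_j$ be the subspace of polynomials that vanish at the vertices. Let $L_j$ and $L^-$ be the operators $L$ associated with $\mathring P_j\Lambda^1$ and $\mathring P_r^-\Lambda^1$.

\begin{lemma}\label{lem:A1}
We have $Y(\mathring P_j\Lambda^1)=Y_j$. Moreover $\tr_YL_j=0$ for every subspace $Y\subset Y_j$ that is invariant under the six affine symmetries of $\triangle$.
\end{lemma}
\begin{proof}
The trace of a form vanishes on the edge $\lambda_i=0$ when $q=(\zeta_i/\xi_i)p$ there.
The three ratios are distinct, so $p$ vanishes at the vertices, and any $p\in Y_j$ can occur.
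We have $q(p)=\sum_i(\zeta_i/\xi_i)\mathcal R_ip$, where $\mathcal R_ip$ is the element of $P_j$ of smallest norm that equals $p$ on the edge $\lambda_i=0$ and vanishes on the two others.

The symmetries preserve the inner product and permute the $\mathcal R_i$.
The linear form $v\mapsto\tr_Y\partial_v$ on $\R^2$ is invariant under all of them, so it is zero.
The linear form $v\mapsto\tr_Y(\partial_v\mathcal R_i)$ is invariant under the symmetry that fixes $z_i$. So it equals $\gamma\,\partial_v\lambda_i$, with $\gamma$ independent of $i$.
Hence $\tr_YL_j=-\gamma\sum_i(\zeta_i/\xi_i)\xi_i=-\gamma\sum_i\zeta_i=0$.
\end{proof}

This proves the first part of Theorem \ref{th:triangle}.
From now on $r\ge2$. Let $p_*\ne0$ be an element of $Y_r$ orthogonal to $Y^-:=\{p\in Y_r:\partial_x^rp=0\}$, which has codimension one in $Y_r$.

\begin{lemma}\label{lem:A2}
We have $t_0(\mathring P_r^-\Lambda^1)=-\ip{L_rp_*}{p_*}/\Vert p_*\Vert^2$.
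\end{lemma}
\begin{proof}
The part of degree $r$ of a form of $P_r^-\Lambda^1$ is a multiple of $y\,dx-x\,dy$, so $Y(\mathring P_r^-\Lambda^1)\subset Y^-$.
The space $\mathring P_r^-\Lambda^1$ has dimension $r(r-1)$, and its forms with $p=0$ are those with $q\in bP_{r-4}$.
Thus $Y(\mathring P_r^-\Lambda^1)$ has dimension $r(r-1)-(r-2)(r-3)/2=\dim Y_r-1$, and it equals $Y^-$.

The forms with $p=0$ are the same in $\mathring P_{r-1}\Lambda^1\subset\mathring P_r^-\Lambda^1$, so $L^-=L_{r-1}$ on $Y_{r-1}$.
The trace of $L^-$ on $Y_{r-1}$ is then zero by Lemma \ref{lem:A1}.
For any $p\in Y^-$, the second components chosen in $\mathring P_r^-\Lambda^1$ and in $\mathring P_r\Lambda^1$ differ by an element of $bP_{r-3}$.
Since $b$ and $\nabla b$ vanish at the vertices, we get $L^-p-L_rp\in Y_{r-1}$.
So $L^-$ and $L_r$ have the same trace on $Y^-\ominus Y_{r-1}$.
We conclude because $Y_r\ominus Y_{r-1}$ is the orthogonal sum of this space and of the line spanned by $p_*$, and the trace of $L_r$ on it is zero by Lemma \ref{lem:A1}.
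\end{proof}

\begin{lemma}\label{lem:A3}
If $\xi=(1-\tau,-1-\tau,2\tau)$ with $\tau>0$ small enough, then $\ip{L_rp_*}{p_*}\ne0$.
\end{lemma}
\begin{proof}
\emph{Step 1: a formula for $p_*$.} With multi-indices $\alpha\in\mathbb N^3$, let
\[
\varphi:=\sum_{|\alpha|=r}\Big(\frac{r!}{\alpha!}\Big)^2\xi^\alpha\lambda^\alpha .
\]
We claim that $\ip{\varphi}{p}$ is a fixed positive multiple of $\partial_x^rp$ for $p\in P_r$.
It is enough to take $p=\lambda^\beta$ with $|\beta|=r$, for which $\partial_x^rp=r!\,\xi^\beta$.
Up to a constant, $\ip{\varphi}{\lambda^\beta}$ equals $\sum_{|\alpha|=r}\xi^\alpha(\alpha+\beta)!/(\alpha!)^2$.
Now $\sum_{l\ge0}(l+m)!\,X^l/(l!)^2=\frac{d^m}{dX^m}(X^me^X)=e^XQ_m(X)$, where $Q_m$ is monic of degree $m$.
So our sum is the coefficient of $X^r$ in $\prod_ie^{X\xi_i}Q_{\beta_i}(X\xi_i)$. It equals $\xi^\beta$ because $\sum_i\xi_i=0$. This proves the claim.

Let $k(t)$ be the Jacobi polynomial $P_r^{(2,0)}(2t-1)$, normalized by $k(1)=1$.
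Up to a positive factor, it is the reproducing kernel at $t=1$ of the polynomials of degree at most $r$ for the weight $1-t$ on $(0,1)$ (see \cite[Section 4.5]{Szego}).
Averaging over the segments where $\lambda_i$ is constant, we see that $\ip{k(\lambda_i)}{p}$ is a fixed positive multiple of $p(z_i)$ for $p\in P_r$.
The classical values of Jacobi polynomials at the endpoints give
\[
\mu:=k(0)=\frac{2(-1)^r}{(r+1)(r+2)},\qquad k'(1)=\frac{r(r+3)}3,\qquad k'(0)=-\mu\,r(r+3).
\]
We can thus take $p_*=\varphi-\sum_ic_ik(\lambda_i)$, where the $c_i$ are chosen so that $p_*$ vanishes at the vertices. Since $\varphi(z_i)=\xi_i^r$, this gives
\[
c_i=\frac{\xi_i^r-m}{1-\mu},\qquad m:=\frac{\mu}{1+2\mu}\sum_i\xi_i^r .
\]
As $L_rp_*\in P_{r-1}$ is orthogonal to $\varphi$, the product $\ip{L_rp_*}{p_*}$ is a nonzero multiple of $\sum_ic_i(L_rp_*)(z_i)$.

\emph{Step 2: values at the vertices.}
Let $(i,j,l)$ be a cyclic permutation of $(1,2,3)$, and let $D_{ij}p$ be the derivative of $p$ at $z_i$ along $z_j-z_i$.
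To first order near $z_i$, a form $a$ with zero trace is $A\lambda_l\,d\lambda_j+B\lambda_j\,d\lambda_l$.
Its first component satisfies $D_{ij}p=B\xi_l$ and $D_{il}p=A\xi_j$, and $da=(B-A)\,d\lambda_j\wedge d\lambda_l$ at $z_i$.
The form $d\lambda_j\wedge d\lambda_l$ does not depend on $i$.
So $(L_rp)(z_i)$ is a fixed nonzero multiple of $D_{ij}p/\xi_l-D_{il}p/\xi_j$.
It follows that $\ip{L_rp_*}{p_*}$ is a nonzero multiple of
\[
\mathcal N:=(1-\mu)\sum_{\rm cyc}\frac{c_iD_{ij}p_*-c_jD_{ji}p_*}{\xi_l}.
\]
From the formula for $p_*$ we get, for all $i\ne j$,
\[
D_{ij}p_*=r^2\xi_i^{r-1}\xi_j-r\xi_i^r+r(r+3)\Big(\frac{c_i}3+\mu c_j\Big).
\]
We introduce
\[
\rho:=\frac{r(r+3)}{3(1-\mu)},\qquad A_d:=\sum_{\rm cyc}\frac{\xi_i^d-\xi_j^d}{\xi_l}.
\]
Since $\xi_l=-\xi_i-\xi_j$, we have $\sum_{\rm cyc}(\xi_i^{d-1}\xi_j-\xi_j^{d-1}\xi_i)/\xi_l=-A_d$. Expanding $\mathcal N$ then gives
\begin{equation}\label{eq:N}
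\mathcal N=\big(\rho-r(r+1)\big)A_{2r}-\big(2\rho-r(r+1)\big)\,mA_r .
\end{equation}

\emph{Step 3: the limit $\tau\to0$.}
For even $d$ we have $A_d\to2-d$.
If $r$ is even, then $mA_r\to2\mu(2-r)/(1+2\mu)$.
If $r$ is odd, then $A_r\sim1/\tau$ and $\sum_i\xi_i^r\sim-2r\tau$, so $mA_r\to-2r\mu/(1+2\mu)$.
This limit is zero for $r=2$. For $r\ge3$ its modulus is at most $3/4$, because $2r|\mu|\le3/5$ and $1+2\mu\ge4/5$.

Moreover $1-\mu\ge r(r+3)/((r+1)(r+2))$, so that $0<\rho\le\frac13(r+1)(r+2)\le\frac23r(r+1)$.
Hence the first term of \eqref{eq:N} has a limit at least $\frac23(r-1)\,r(r+1)$.
The second one has limit zero for $r=2$, and a limit of modulus at most $\frac34r(r+1)$ for $r\ge3$.
In every case the limit of $\mathcal N$ is positive.
\end{proof}

Lemmas \ref{lem:A2} and \ref{lem:A3} prove the second part of Theorem \ref{th:triangle}.

\begin{remark}
For $r=2$ the limit $\tau\to0$ can be checked directly.
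On the triangle $(0,0),(1,0),(0,1)$, the space $\mathring P_2^-\Lambda^1$ is spanned by $y(1-y)\,dx+xy\,dy$ and $xy\,dx+x(1-x)\,dy$.
At $\eps=0$ the matrices of the inner product and of the form are $\frac1{360}\left(\begin{smallmatrix}6&3\\3&2\end{smallmatrix}\right)$ and $\frac{-1}{360}\left(\begin{smallmatrix}6&3\\3&-3\end{smallmatrix}\right)$, so the trace is $8$.
The computation above gives $\ip{L_2p_*}{p_*}\to-1/15$ and $\Vert p_*\Vert^2\to1/120$, which agrees.
\end{remark}

\end{document}
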